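# A short proof of the Cao–Toda constraint on Calabi–Yau fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Toda proved a linear relation between the genus zero Gopakumar–Vafa type invariants of a Calabi–Yau fourfold and its meeting invariants. Their proof solves the recursion for the meeting invariants by the Euclidean algorithm, converts the result to Gromov–Witten invariants, and then applies the WDVV equation. We show that the first two stages are unnecessary. When the WDVV equation is expanded in the series $q^\beta/(1-q^\beta)$ instead of the monomials $q^\beta$, its coefficients are exactly the Cao–Toda relations.

## 1. The theorem

Let $X$ be a smooth complex projective fourfold with $K_X\cong\mathcal O_X$, and fix an ample class $H$. Cohomology has complex coefficients, and $(u,v)=\int_X uv$. The letters $a,b,\beta$ denote classes in $H_2(X,\mathbb Z)$, and $\beta>0$ means that $\beta$ is effective and nonzero. For $D\in H^2(X)$ we write $D_a=D\cdot a$. Sums over $a+b=\beta$ run over ordered pairs.

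We recall two definitions of Klemm and Pandharipande [KP]. For $\gamma\in H^4(X)$, let $\mathrm{GW}_{0,\beta}(\gamma)$ be the one-point genus zero Gromov–Witten invariant. The *genus zero Gopakumar–Vafa type invariants* are defined by

$$
\sum_{\beta>0}\mathrm{GW}_{0,\beta}(\gamma)\,q^\beta=\sum_{a>0}n_{0,a}(\gamma)\sum_{k\ge1}\frac{q^{ka}}{k^2},\tag{1}
$$

with $n_{0,a}=0$ unless $a>0$. Let $N_a\in H^4(X)$ be the class with $(N_a,\gamma)=n_{0,a}(\gamma)$ for all $\gamma$. Thus $(N_a,N_b)$ is the Künneth sum written $\sum_{i,j}n_{0,a}(S_i)g^{ij}n_{0,b}(S_j)$ in [KP, CT].

The *meeting invariants* $m_{a,b}=m_{b,a}$ are zero if $H_a\le0$ or $H_b\le0$. Otherwise they are defined recursively by

$$
m_{a,b}=(N_a,N_b)+m_{a,b-a}+m_{a-b,b}\qquad(a\ne b)\tag{2}
$$

and

$$
m_{\beta,\beta}=n_{0,\beta}(c_2(X))+(N_\beta,N_\beta)-\sum_{a+b=\beta}m_{a,b}.
$$

A sum of effective classes is effective, so induction on $H_a+H_b$ shows that $m_{a,b}=0$ unless $a,b>0$.

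**Theorem** (Cao–Toda [CT]). *For every $\beta>0$ and every $\alpha\in H^2(X)$ with $\alpha\cdot\beta=0$,*

$$
n_{0,\beta}(\alpha^2)=\frac12\sum_{a+b=\beta}(\alpha\cdot a)(\alpha\cdot b)\,m_{a,b}.\tag{3}
$$

*In particular, the rational function of $\alpha\in H^2(X)$ given by*

$$
\frac{n_{0,\beta}(\alpha^2)}{2(\alpha\cdot\beta)}-\sum_{a+b=\beta}\frac{(\alpha\cdot a)(\alpha\cdot b)}{4(\alpha\cdot\beta)}\,m_{a,b}-\sum_{k\ge1,\;k\mid\beta}\frac{\alpha\cdot\beta}{k}\,n_{1,\beta/k}\tag{4}
$$

*is linear.*

Here the $n_{1,\beta}$ are the genus one invariants of [KP]. We need only that they do not depend on $\alpha$. If $\beta$ is zero or not effective, both sides of (3) vanish.

## 2. Previous work and what is new

Cao and Toda conjectured that (4) equals a descendent $\mathrm{DT}_4$ invariant of one-dimensional stable sheaves. That invariant is linear in $\alpha$, so the theorem is what makes their conjecture meaningful. It is the general theorem of [CT], whose other results check the conjecture in examples. Further checks appear in [CLW] and [C], and Karpov and Thimm [KT] have recently proved the integrality conjectures of [KP]. This note concerns the theorem above and makes no claim about the $\mathrm{DT}_4$ conjecture.

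The only earlier proof of the theorem that I know is the original one, in the subsection "Constraints on genus zero GV type invariants" of [CT]. It has three stages.

1. It introduces two families of auxiliary sums, indexed by coprime pairs $(k_1,k_2)$ and subject to divisibility conditions. It derives a recursion for them from (2) and solves that recursion by the Euclidean algorithm.
2. It regroups the resulting sums by greatest common divisor. An induction on the divisibility of $\beta$ then shows that (3) is equivalent to a quadratic identity among Gromov–Witten invariants.
3. It derives that identity from the WDVV equation for the Gromov–Witten potential.

**What is new** is a direct proof of the single identity (9) below, which replaces all three stages. The recursion (2) is substituted once and is never solved. The auxiliary sums, the coprime pairs, the Euclidean algorithm and the intermediate Gromov–Witten identity all disappear. Odd cohomology and torsion in $H_2(X,\mathbb Z)$ need no separate treatment.

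The idea of applying WDVV to two divisors, each taken twice, is due to Cao and Toda. The change of variables in Step 3 below is a simpler form of one in their first stage. Writing three-point functions in terms of $q^\beta/(1-q^\beta)$ is standard in mirror symmetry [AM, GMP]. Identity (6) below is the addition formula for $\coth$. Using such three-term identities to collapse double sums is a classical device going back to Eisenstein; see [W].

## 3. Ingredients

### Quantum cohomology

The small quantum product is defined by

$$
(u*v,w)=\int_Xuvw+\sum_{\beta>0}\langle u,v,w\rangle_{0,\beta}\,q^\beta .
$$

There are finitely many effective classes of bounded $H$-degree. Hence, in every formal series below, each coefficient is a finite sum, and rearrangements are legitimate.

We use two standard facts [KM; B; CK, Chapters 7–8]. They are the same geometric input as in [CT], and neither involves meeting invariants. Let $D,E\in H^2(X)$.

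**(A) Dimension and divisor axioms.** Since $c_1(X)=0$, the space $\overline M_{0,3}(X,\beta)$ has virtual complex dimension $4$. So the coefficients of $D*E$ lie in $H^4(X)$. For $\beta>0$ and $\gamma\in H^4(X)$,

$$
\langle D,E,\gamma\rangle_{0,\beta}=D_\beta E_\beta\,\mathrm{GW}_{0,\beta}(\gamma).
$$

**(B) WDVV.** On even cohomology, $*$ is commutative and associative, and $(u*v,w)=(u,v*w)$. In particular,

$$
(D*D,\,E*E)=(D*E,\,D*E),\tag{5}
$$

since both sides equal $(D,\,D*E*E)$.

### Geometric series

For $a>0$ put

$$
f_a=\frac{q^a}{1-q^a}=\sum_{k\ge1}q^{ka}.
$$

Splitting the sum $\sum_{k,l\ge1}q^{ka+lb}$ into its parts with $k=l$, $k>l$ and $k<l$ gives

$$
f_af_b=f_{a+b}+f_af_{a+b}+f_{a+b}f_b.\tag{6}
$$

The $f_\beta$ are also *independent*: if $\sum_{\beta>0}c_\beta f_\beta=0$ with $c_\beta\in\mathbb C$, then every $c_\beta$ is zero. Otherwise, take $\beta$ of least $H$-degree with $c_\beta\ne0$. The coefficient of $q^\beta$ in the sum is then $c_\beta$, a contradiction.

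## 4. Proof of the theorem

For $\beta>0$, define a quadratic form on $H^2(X)$ by

$$
Q_\beta(\alpha)=n_{0,\beta}(\alpha^2)-\frac12\sum_{a+b=\beta}\alpha_a\alpha_b\,m_{a,b}.
$$

We must show that $Q_\beta(\alpha)=0$ whenever $\alpha_\beta=0$. Let $D,E\in H^2(X)$ be arbitrary.

**Step 1. Write the quantum product in terms of the $f_a$.** Combine (A) with (1). The factor $k^2$ in $D_{ka}E_{ka}=k^2D_aE_a$ cancels the denominator in (1), so

$$
D*E=DE+\sum_{a>0}D_aE_a\,N_a\,f_a .
$$

**Step 2. Expand WDVV.** Put

$$
w(a,b)=(D_aE_b-D_bE_a)^2 .
$$

Apply Step 1 to $D*D$, $E*E$ and $D*E$. The classical terms $\int_XD^2E^2$ cancel, and we obtain

$$
\begin{aligned}
&(D*D,\,E*E)-(D*E,\,D*E)\\
&\qquad=\sum_{a>0}n_{0,a}\big((E_aD-D_aE)^2\big)f_a+\frac12\sum_{a,b>0}w(a,b)\,(N_a,N_b)\,f_af_b .
\end{aligned}\tag{7}
$$

In the double sum we replaced the coefficient $D_a^2E_b^2-D_aE_aD_bE_b$ by its symmetrization in $a,b$, which is $\frac12w(a,b)$.

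**Step 3. Substitute the recursion once.** The weight $w$ is the square of a determinant, so

$$
w(a,a)=0,\qquad w(a,a+b)=w(a+b,b)=w(a,b).
$$

By the first property only pairs with $a\ne b$ contribute to the double sum, and (2) applies to these. Therefore

$$
\begin{aligned}
\sum_{a,b>0}w(a,b)\,(N_a,N_b)\,f_af_b
&=\sum_{a,b>0}w(a,b)\,\big(m_{a,b}-m_{a,b-a}-m_{a-b,b}\big)\,f_af_b\\
&=\sum_{a,b>0}w(a,b)\,m_{a,b}\,\big(f_af_b-f_af_{a+b}-f_{a+b}f_b\big)\\
&=\sum_{a,b>0}w(a,b)\,m_{a,b}\,f_{a+b}.
\end{aligned}\tag{8}
$$

For the second equality, note that $m_{a,b-a}=0$ unless $b-a>0$. So in that term we may replace $b$ by $a+b$, which leaves $w$ unchanged. Likewise we replace $a$ by $a+b$ in the term with $m_{a-b,b}$. The third equality is (6).

**Step 4. Compare coefficients.** If $a+b=\beta$, the class $\delta=E_\beta D-D_\beta E$ satisfies $\delta_a=D_aE_b-D_bE_a=-\delta_b$. Hence $w(a,b)=-\delta_a\delta_b$, and (7) and (8) combine to give

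$$
\boxed{\;(D*D,\,E*E)-(D*E,\,D*E)=\sum_{\beta>0}Q_\beta\big(E_\beta D-D_\beta E\big)\,\frac{q^\beta}{1-q^\beta}\;}\tag{9}
$$

The left side is zero by (5). Since the $f_\beta$ are independent, every coefficient on the right is zero. Taking $D=\alpha$ and $E=H$, we get

$$
Q_\beta\big(H_\beta\,\alpha-\alpha_\beta H\big)=0\qquad\text{for all }\alpha\in H^2(X),\ \beta>0.\tag{10}
$$

If $\alpha_\beta=0$, this reads $H_\beta^2\,Q_\beta(\alpha)=0$. As $H_\beta>0$, this proves (3).

Finally, let $B_\beta$ be the symmetric bilinear form with $B_\beta(\alpha,\alpha)=Q_\beta(\alpha)$. Expanding (10) gives

$$
\frac{Q_\beta(\alpha)}{2\alpha_\beta}=\frac{B_\beta(\alpha,H)}{H_\beta}-\frac{Q_\beta(H)}{2H_\beta^2}\,\alpha_\beta .
$$

The left side is the first two terms of (4), and the right side is linear in $\alpha$. The last term of (4) is also linear in $\alpha$, so (4) is linear. $\qquad\blacksquare$

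## References

[AM] P. S. Aspinwall and D. R. Morrison, *Topological field theory and rational curves*, Comm. Math. Phys. **151** (1993), 245–262.

[B] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. **127** (1997), 601–617.

[C] Y. Cao, *A proof of GW/DT₄ conjecture on local projective plane*, arXiv:2610.06024.

[CT] Y. Cao and Y. Toda, *Gopakumar–Vafa type invariants on Calabi–Yau 4-folds via descendent insertions*, Comm. Math. Phys. **383** (2021), 281–310; arXiv:2003.00787.

[CLW] K. Chung, S. Lee and J. Won, *Correspondence of Donaldson–Thomas and Gopakumar–Vafa invariants on local Calabi–Yau 4-folds over V₅ and V₂₂*, arXiv:2109.02087.

[CK] D. A. Cox and S. Katz, *Mirror Symmetry and Algebraic Geometry*, Math. Surveys Monogr. **68**, Amer. Math. Soc., 1999.

[GMP] B. R. Greene, D. R. Morrison and M. R. Plesser, *Mirror manifolds in higher dimension*, Comm. Math. Phys. **173** (1995), 559–597.

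[KT] I. Karpov and F. Thimm, *Universal curve counting in Calabi–Yau 4-folds*, arXiv:2611.02717.

[KP] A. Klemm and R. Pandharipande, *Enumerative geometry of Calabi–Yau 4-folds*, Comm. Math. Phys. **281** (2008), 621–653; arXiv:math/0702189.

[KM] M. Kontsevich and Yu. Manin, *Gromov–Witten classes, quantum cohomology, and enumerative geometry*, Comm. Math. Phys. **164** (1994), 525–562.

[W] A. Weil, *Elliptic Functions according to Eisenstein and Kronecker*, Springer, 1976.
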